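# Tableau Games for Randomised Alternating-Time Temporal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomised versions of alternating-time temporal logic describe what coalitions can enforce in concurrent stochastic games: surely, almost surely, in the limit, or with positive probability. We prove that satisfiability for these qualitative logics is decidable over countable game structures with finite action sets. The problem is 2EXPTIME-complete for arbitrary LTL goals, and EXPTIME-complete if every goal has a single temporal operator. The members of a coalition may share their randomness or toss private coins, and one formula may refer to both. The proof reduces satisfiability to a finite game without probabilities. It applies to Randomised ATL, to qualitative Individually Randomised ATL, and to qualitative PATL and PATL\*. To our knowledge, none of these logics was known to have a decidable satisfiability problem.

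## 1. Introduction

Alternating-time temporal logic (ATL) expresses that a coalition of agents can enforce a temporal goal against all other agents [1]. When agents move simultaneously, it may pay to randomise, and there are several senses in which a goal can be enforced. Randomised ATL (RATL) distinguishes sure, almost-sure and limit-sure winning [10]. Probabilistic ATL and ATL\* (PATL, PATL\*) compare the probability of the goal with a threshold [6]. Individually Randomised ATL (IRATL) also records whether the coalition has a shared source of randomness [4, 5].

Work on these logics has concentrated on model checking. Satisfiability is well understood at the two extremes, namely for games without probabilities [14, 26, 30] and for qualitative probabilities without players [3, 15, 19]. Arbitrary thresholds make it undecidable already for Markov chains [7]. The case in between, with coalitions and qualitative probabilities, has to our knowledge remained open since RATL was introduced. It presents three obstacles. Satisfiable formulas need not have finite models. A limit-sure ability is witnessed by a sequence of strategies rather than by a single one. Finally, if coalitions toss private coins, the inability of a coalition does not give a winning strategy to its complement.

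We settle the problem for a logic QRATL\* that contains the qualitative parts of all the logics above and allows arbitrary LTL goals. Our main theorem says that a formula is satisfiable if and only if one player wins a finite tableau game with an ω-regular winning condition. It follows that satisfiability is 2EXPTIME-complete, and EXPTIME-complete for the fragment with ATL-style goals. These are the complexities of ATL\* and ATL, and they hold even if the set of agents is part of the input.

We first characterise truth in a model by *certificates*. A certificate is a submartingale that guarantees the goal on every path along which it stays positive. In the tableau game, one player chooses which strategic claims are pursued together, and the other must supply labels that satisfy them all. Probability is reduced to one bit per round, which says whether the round is *rare*. Given a model, the second player wins by keeping the total deficit of the current certificates below one. Conversely, a winning strategy yields a model in which rare rounds have summable probabilities. There a guessing game played in each round separates shared from private randomness.

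**Related Work.** The closest decidability results are those for ATL\* [26], for qualitative PCTL [3], and for CTL\* with qualitative probabilistic quantifiers [13]. The probabilistic alternating-time μ-calculus [27] combines coalitions with probabilities and is decidable, but its thresholds concern single steps rather than sets of paths.

We use several known techniques. Certificates and their existence proof are due to Martin [22]; see [20, 12] for stochastic and multiplayer games, and [2] for their combination with one-shot Nash equilibria. Our treatment of almost-sure winning adapts arguments for finite concurrent games [9] and countable turn-based games [18]. Actions that vote for formulas are standard in model constructions for ATL [14], and rapidly decreasing probabilities are used in the same way for Markov chains [15, 3]. Running a tableau game together with a determinised automaton that looks for violated obligations comes from the μ-calculus [23, 8]. The new ingredients are the rules of the tableau game, which say exactly which abilities can be exercised together, and the two constructions that prove these rules correct.

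## 2. Randomised Alternating-Time Logic

Let $N$ be a finite nonempty set of agents. Put $n=|N|$ and $\bar C=N\setminus C$ for $C\subseteq N$. A *game structure* $M$ consists of:

- a countable set $S$ of states, labelled with sets of atomic propositions;
- a finite nonempty set $A_i(s)$ of actions for every agent $i$ and state $s$;
- a probability distribution $\delta(s,a)$ on $S$ for every $s\in S$ and $a\in A_N(s)$.

Here $A_C(s)=\prod_{i\in C}A_i(s)$, which is a singleton for $C=\emptyset$.

A *history* is an element $g$ of $S^+$, and $A_C(g)$ and $\delta(g,a)$ refer to its last state. A *mixed action* of $C$ at $g$ is a distribution on $A_C(g)$. It is a *product* if its components are independent. A *strategy* for $C$ assigns a mixed action to every history. It is a product strategy if all these are products, and *pure* if they are point masses. Strategies $\sigma$ for $C$ and $\tau$ for $\bar C$ define a probability measure $\mathbb P_h^{\sigma,\tau}$ on the infinite extensions of a history $h$. An *outcome* is an infinite extension all of whose finite prefixes have positive probability.

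We distinguish three *kinds* of ability: shared, individual and responsive. The last one is needed to express the negation of the second.

**Definition 2.1.** A coalition $C$ can *$\kappa$-ensure* a property of pairs $(\sigma,\tau)$ if the property holds

- for some $\sigma$ and all $\tau$, when $\kappa=\mathsf{sh}$;
- for some product strategy $\sigma$ and all $\tau$, when $\kappa=\mathsf{ind}$;
- for every product strategy $\tau$ and some $\sigma$ depending on $\tau$, when $\kappa=\mathsf{rsp}$.

A *task* is a triple $(C,\kappa,\Psi)$ with $\Psi\subseteq S^\omega$ Borel. It is *achieved* from $h$ in a given *mode* if $C$ can $\kappa$-ensure the corresponding property below.

| Strong mode | Property | Dual weak mode | Property |
|---|---|---|---|
| $\mathsf{sure}$ | every outcome is in $\Psi$ | $\mathsf{poss}$ | some outcome is in $\Psi$ |
| $\mathsf{almost}$ | $\mathbb P_h^{\sigma,\tau}(\Psi)=1$ | $\mathsf{pos}$ | $\mathbb P_h^{\sigma,\tau}(\Psi)>0$ |
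| $\mathsf{limit}$ | $\mathbb P_h^{\sigma,\tau}(\Psi)\ge c$ | $\mathsf{bnd}$ | $\mathbb P_h^{\sigma,\tau}(\Psi)\ge c$ |

In mode $\mathsf{limit}$ the coalition must be able to ensure the property for every $c<1$, and in mode $\mathsf{bnd}$ for some $c>0$.

We write $\bar m$ for the dual of a mode $m$. The kinds $\mathsf{ind}$ and $\mathsf{rsp}$ are dual to each other, and $\mathsf{sh}$ is self-dual. The *dual* of a task $(C,\kappa,\Psi)$ is $(\bar C,\bar\kappa,S^\omega\setminus\Psi)$.

**Lemma 2.2.** *If a task is achieved from $h$ in mode $m$, then its dual is not achieved from $h$ in mode $\bar m$.*

*Proof.* If $C$ can $\kappa$-ensure one property and $\bar C$ can $\bar\kappa$-ensure another, then some pair of strategies has both. For $\mathsf{sh}$, take the two witnesses. Otherwise take the witness of the $\mathsf{ind}$ side and the response to it. The properties in the statement contradict each other, provided that the constant for $\mathsf{limit}$ is chosen close enough to $1$. ∎

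The state formulas of QRATL\* are
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\langle\!\langle C\rangle\!\rangle^\kappa_m\,\psi .$$
The *goal* $\psi$ is built from state formulas with Boolean connectives and the temporal operators $\mathsf X,\mathsf F,\mathsf G,\mathsf U,\mathsf R$. By the usual semantics of LTL it defines a Borel set $[\![\psi]\!]\subseteq S^\omega$. The *modal formula* $\langle\!\langle C\rangle\!\rangle^\kappa_m\psi$ holds at $s$ if $(C,\kappa,[\![\psi]\!])$ is achieved from $s$ in mode $m$. We omit the superscript when it is $\mathsf{ind}$.

In the fragment QRATL, every goal is one temporal operator applied to state formulas. A formula is *satisfiable* if it holds at some state of some game structure with agents $N$.

**Example 2.3.**

1. RATL [10] is obtained by using only kind $\mathsf{sh}$ and the strong modes in QRATL. Allowing kind $\mathsf{ind}$ as well gives qualitative IRATL [5].
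2. The thresholds $\ge1$ and $>0$ of PATL and PATL\* are the modes $\mathsf{almost}$ and $\mathsf{pos}$. The thresholds $\le 0$ and $<1$ are obtained by negating the goal. The literature reads these logics both with shared and with individual randomness (see the discussion in [4]), and QRATL\* contains both readings.
3. The formula $\langle\!\langle\emptyset\rangle\!\rangle_{\mathsf{pos}}\mathsf G(\neg p\wedge\langle\!\langle\emptyset\rangle\!\rangle_{\mathsf{pos}}\mathsf Xp)$ holds in a Markov chain whose $t$-th state moves to a $p$-state with probability $2^{-t-1}$. It has no finite model, since there these probabilities would be bounded away from zero (cf. [3]).

## 3. The Certificate Game

This section replaces the quantifiers over strategies by conditions that can be checked one step at a time. We use von Neumann's minimax theorem and Borel determinacy. The latter states that a two-player game of perfect information, with arbitrary discrete sets of moves and a Borel winning condition, has a winning strategy for one of the players ([21]; [17, Theorem 20.5]).

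For $f:S\to[0,1]$, let $E_g^{\xi,\zeta}f$ be the expected value of $f$ at the next state when $C$ plays $\xi$ and $\bar C$ plays $\zeta$ at $g$. For $A\subseteq A_C(g)$ and $B\subseteq A_{\bar C}(g)$ define
$$O_g^{C,\kappa}[A,B](f)=\begin{cases}\max_\xi\min_{b\in B}E_g^{\xi,b}f&\text{if }\kappa\in\{\mathsf{sh},\mathsf{ind}\},\\[2pt] \min_\zeta\max_{a\in A}E_g^{a,\zeta}f&\text{if }\kappa=\mathsf{rsp}.\end{cases}$$
Here $\xi$ ranges over the mixed actions supported in $A$, and over products only if $\kappa=\mathsf{ind}$. Likewise $\zeta$ ranges over the products supported in $B$. The extrema exist by compactness. We let the value be $0$ if $A$ is empty and $1$ if $B$ is empty; the two sets will never both be empty.

Each operator $O$ of this form is monotone and satisfies $O(f)\le O((f-\eta)^+)+\eta$ for $\eta\geq0$. Moreover
$$O_g^{\bar C,\bar\kappa}[B,A](f)=1-O_g^{C,\kappa}[A,B](1-f). \tag{1}$$
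For $\mathsf{sh}$ this is the minimax theorem, and for the other kinds it holds by definition.

Fix a task $(C,\kappa,\Psi)$ and a set $W$ of histories. An action $a\in A_C(g)$ is *$W$-safe* at $g$ if $gs\in W$ for every $b\in A_{\bar C}(g)$ and every $s$ in the support of $\delta(g,(a,b))$. With $A$ the set of $W$-safe actions at $g$, we abbreviate
$$O_g^W=O_g^{C,\kappa}[A,A_{\bar C}(g)],\qquad \bar O_g^W=O_g^{\bar C,\bar\kappa}[A_{\bar C}(g),A].$$

**Definition 3.1.** A *$W$-certificate* at $h$ is a function $V$ from the finite extensions of $h$, including $h$, to $[0,1]$ such that:

- (C1) $V(g)\le O^W_g(V(g\,\cdot))$ for all $g$;
- (C2) $V(g)=0$ implies $V(gs)=0$ for all $s$;
- (C3) every infinite extension of $h$ along which $V$ never vanishes lies in $\Psi$.

A *$W$-refutation* is defined in the same way, with $\bar O_g^W$ in (C1) and the complement of $\Psi$ in (C3). We omit $W$ if $W=S^+$. Thus a refutation is a certificate for the dual task.

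The coalition $C$ *follows* a $W$-certificate by playing the maximiser in (C1), or for $\kappa=\mathsf{rsp}$ a best safe reply to $\tau(g)$. While $V$ is positive, it then uses only $W$-safe actions. The values $V_t$ along the play form a submartingale, so
$$\mathbb P_h^{\sigma,\tau}(\Psi)\ \ge\ \mathbb P_h^{\sigma,\tau}(V\text{ never vanishes})\ =\ \lim_t\mathbb P_h^{\sigma,\tau}(V_t>0)\ \ge\ V(h). \tag{2}$$

The next lemma is the core of Martin's theorem on Blackwell games [22]. We give his argument because we need it for all the operators above.

**Lemma 3.2.** *Let $0<v<1$ and $\varepsilon>0$. There is a $W$-certificate at $h$ with $V(h)=v$, or a $W$-refutation at $h$ with $V(h)\ge1-v-\varepsilon$.*

*Proof.* The *certificate game* starts at $(h,v)$. At position $(g,v_g)$, player I chooses $f:S\to[0,1]$ with $O^W_g(f)\ge v_g$, and loses if there is none. Player II chooses a state $s$ with $f(s)>0$, which exists because $O_g^W(0)=0$. Play continues at $(gs,f(s))$. Player I wins an infinite play if the sequence of states lies in $\Psi$. This game is determined.

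Suppose that I has a winning strategy. Put $V(h)=v$. If $V(g)>0$, let $V(g\,\cdot)$ be the move of I after II has played the states of $g$, and otherwise let it be $0$. This is a $W$-certificate.

Suppose that II has a winning strategy $\varrho$, and put $\varepsilon_t=2^{-t}\varepsilon$. We attach to certain histories $g$, called *reached*, a partial play that conforms to $\varrho$ and ends in a position $(g,v_g)$. The history $h$ is reached. If $g$ is reached and extends $h$ by $t$ states, let
$$u(s)=\inf\{f(s)\mid f\text{ is legal at }(g,v_g)\text{ and }\varrho\text{ answers }f\text{ with }s\},$$
where $\inf\emptyset=1$. Then $O_g^W(u)\le v_g$. Otherwise, with $\eta=O_g^W(u)-v_g$, the move $f=(u-\eta)^+$ would be legal, and the answer $s$ would satisfy $0<f(s)<u(s)$.

If $u(s)<1$, we declare $gs$ reached. We extend the partial play by a move $f$ that is answered with $s$ and has $f(s)\le u(s)+\varepsilon_{t+1}$.

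Put $V(g)=(1-v_g-\varepsilon_t)^+$ for reached $g$, and $V(g)=0$ for all other $g$. For reached $g$ we have $1-V(gs)\le u(s)+\varepsilon_t$ for all $s$. Hence $O^W_g(1-V(g\,\cdot))\le v_g+\varepsilon_t$, and (C1) follows from (1). An infinite sequence along which $V$ never vanishes comes from a play that conforms to $\varrho$, so it lies outside $\Psi$. Finally, set $V$ to zero on all extensions of its zeros. This gives (C2) and preserves (C1) and (C3). ∎

We now associate one object with each strong mode.

**Definition 3.3.** Let $(C,\kappa,\Psi)$ be a task.

1. In the *outcome game*, at history $g$, the coalition $C$ picks $a\in A_C(g)$. Its opponent then picks $b\in A_{\bar C}(g)$ and a next state in the support of $\delta(g,(a,b))$. The coalition wins if the sequence of states lies in $\Psi$.
2. The *value* $\mathrm{val}(h)$ is the supremum of $V(h)$ over all certificates at $h$.
3. Let $\Gamma(W)$ be the set of histories $h$ that have $W$-certificates with $V(h)$ arbitrarily close to $1$. The map $\Gamma$ is monotone. Put $W_0=S^+$ and $W_{\alpha+1}=\Gamma(W_\alpha)$, and take intersections at limit ordinals. This decreasing sequence stabilises at a fixpoint $W_\infty$. The *rank* of $h\notin W_\infty$ is the ordinal $\alpha$ with $h\in W_\alpha\setminus W_{\alpha+1}$.

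**Theorem 3.4.** *For every task and history $h$ the following hold.*

1. *If $C$ wins the outcome game from $h$, the task is achieved in mode $\mathsf{sure}$. Otherwise its dual is achieved in mode $\mathsf{poss}$.*
2. *If $\mathrm{val}(h)=1$, the task is achieved in mode $\mathsf{limit}$. Otherwise its dual has a certificate that is positive at $h$, and is achieved in mode $\mathsf{bnd}$.*
3. *If $h\in W_\infty$, the task is achieved in mode $\mathsf{almost}$. If $h$ has rank $\alpha$, there is a $W_\alpha$-refutation that is positive at $h$, and the dual task is achieved in mode $\mathsf{pos}$.*

*By Lemma 2.2, each of these conditions is also necessary for the corresponding mode.*

*Proof.* (1) A winning strategy of $C$ is a pure strategy all of whose outcomes lie in $\Psi$. If $C$ has none, its opponent has a winning strategy. Let $\bar C$ play uniformly. Given $\sigma$, play the opponent's winning strategy against actions from the support of $\sigma$. This yields an outcome outside $\Psi$.

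(2) The first claim follows from (2) above. For the second, apply Lemma 3.2 with $\mathrm{val}(h)<v<1$ and $\varepsilon<1-v$, and then use the same inequality for the dual task.

(3) Let $h\in W_\infty$. The coalition follows a $W_\infty$-certificate with $V(h)\ge1/2$. If $V$ vanishes, the current history still lies in $W_\infty$, because only safe actions were used. The coalition then starts again with a new certificate. Each attempt lasts forever with conditional probability at least $1/2$. So almost surely some attempt does, and then the play lies in $\Psi$.

Now let $h$ have rank $\alpha$. As $h\notin\Gamma(W_\alpha)$, Lemma 3.2 gives a $W_\alpha$-refutation $V$ with $V(h)>0$. We construct the strategy of $\bar C$ by induction on $\alpha$.

At a history $g$ that extends $h$ by $t$ states, $\bar C$ takes the maximiser in (C1), or for $\bar\kappa=\mathsf{rsp}$ a best reply to $\sigma(g)$. If $C$ has no safe action, the choice is arbitrary. Each member of $\bar C$ then independently replaces its action by a uniformly random one, with probability $\eta_t=2^{-t-1}$. This preserves products and gives full support. At the first history outside $W_\alpha$, which has a smaller rank, $\bar C$ switches to the strategy given by the induction hypothesis.

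If the switch happens with positive probability, we are done. Otherwise, because of the full support, $\sigma$ uses only $W_\alpha$-safe actions at all histories of positive probability. The expected next value of $V$ at such a history $g$ is then at least $(1-\eta_t)^nV(g)$. Hence $V$ never vanishes with probability at least $V(h)\prod_t(1-\eta_t)^n>0$, and (C3) applies. ∎

The theorem allows us to push negations inwards and to discard redundant combinations of kinds and modes.

**Corollary 3.5.** *The formulas $\neg\langle\!\langle C\rangle\!\rangle^\kappa_m\psi$ and $\langle\!\langle\bar C\rangle\!\rangle^{\bar\kappa}_{\bar m}\neg\psi$ are equivalent. Every formula can be rewritten in polynomial time into an equivalent* normal *formula, in which:*

- *only atomic propositions are negated;*
- *the modes $\mathsf{sure}$ and $\mathsf{poss}$, and the empty coalition, occur only with kind $\mathsf{ind}$;*
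- *kind $\mathsf{sh}$ occurs only with coalitions of at least two agents;*
- *mode $\mathsf{limit}$ does not occur with the empty coalition.*

*The rewriting preserves QRATL.*

*Proof.* The equivalence follows from Theorem 3.4 and Lemma 2.2. The outcome game does not depend on the kind. For $C=\emptyset$ the operators of all three kinds equal $\min_{b\in B}E_g^b f$, so by (1) and Theorem 3.4 the kind is irrelevant there too. For a single agent, $\mathsf{sh}$ and $\mathsf{ind}$ coincide. For the empty coalition, $\mathsf{limit}$ and $\mathsf{almost}$ both say that the goal has probability $1$ under every $\tau$. ∎

We will also need that a coalition can postpone a strong ability without losing it.

**Lemma 3.6.** *If $h\in W_\infty$, then $C$ has a $W_\infty$-safe action at $h$. If $\mathrm{val}(h)=1$, then $C$ has a $\{g\mid \mathrm{val}(g)=1\}$-safe action at $h$.*

*Proof.* The first claim follows from (C1) for a $W_\infty$-certificate that is positive at $h$.

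If a certificate is positive at $h$, its restriction to the extensions of $hs$ is a certificate at $hs$. Hence $\mathrm{val}(h)=1$ implies $O^{S^+}_h(\mathrm{val}(h\,\cdot))=1$. For $\mathsf{sh}$ and $\mathsf{ind}$, take any action in the support of the maximiser. For $\mathsf{rsp}$, take a best reply to the uniform distribution. ∎

## 4. The Tableau Game

Strategies of disjoint coalitions can be played at the same time. This is not true of responses in general, because each of two responding coalitions wants to know the other's mixed action first. We begin with the combinations that do work.

**Definition 4.1.** A family of pairwise disjoint coalitions, each with a kind, is *compatible* in any of the following cases:

- no member has kind $\mathsf{rsp}$;
- no member has kind $\mathsf{sh}$, and exactly one has kind $\mathsf{rsp}$;
- no member has kind $\mathsf{sh}$, and all members of kind $\mathsf{rsp}$ are single agents.

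Subfamilies of compatible families are compatible.

**Lemma 4.2.** *Let $(C_j,\kappa_j)_j$ be a finite compatible family and $s$ a state. For each $j$ let $f_j:S\to[0,1]$, $\emptyset\ne A_j\subseteq A_{C_j}(s)$ and $B_j\subseteq A_{\bar C_j}(s)$. Fix actions for the agents outside $\bigcup_jC_j$. Then there is a distribution $\mu$ on $A_N(s)$ that uses these actions and satisfies, for every $j$:*

1. *the marginal of $\mu$ on $C_j$ is supported in $A_j$;*
2. *if the marginal on $\bar C_j$ is supported in $B_j$, then the expectation of $f_j$ at the next state is at least $O_s^{C_j,\kappa_j}[A_j,B_j](f_j)$.*

*Proof.* The coalitions of kind $\mathsf{sh}$ and $\mathsf{ind}$ play their maximisers, or any action in $A_j$ if $B_j$ is empty. They do so independently of all other agents, which gives the claim for them.

If kind $\mathsf{rsp}$ occurs, all these mixed actions are products. A unique coalition of kind $\mathsf{rsp}$ plays a best reply within $A_j$. If there are several, they are single agents. They play a mixed Nash equilibrium of the finite game in which agent $C_j$ has the actions $A_j$ and receives the expectation of $f_j$. In both cases every responding coalition plays a best reply to a product. ∎

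From now on, fix a normal formula $\varphi_0$ and let $\mathrm{Sub}$ be its set of state subformulas. A *type* is a set $T\subseteq\mathrm{Sub}$ that

- does not contain both $p$ and $\neg p$,
- contains both conjuncts of each of its conjunctions, and
- contains at least one disjunct of each of its disjunctions.

We evaluate a goal on a sequence of types by reading its maximal state subformulas as atoms, which are true at the types that contain them. Goals are monotone in these atoms.

The tableau game $\mathcal G(\varphi_0)$ is played by $\exists$, who produces types $T_0,T_1,\dots$, and $\forall$, who tests the modal formulas in them. A *thread* is a pair $(\theta,r)$ with $\theta$ a modal formula in $T_r$. It is *new* in round $r$, and it inherits the coalition, kind, mode and goal of $\theta$.

**Definition 4.3.** First $\exists$ chooses a type $T_0\ni\varphi_0$. The game then proceeds in rounds $t=0,1,\dots$. In round $t$, player $\forall$ chooses a set $\mathrm{Sel}_t$ of *selected* threads and a subset $\mathrm{Act}_t$ of *active* threads. Then $\exists$ chooses $T_{t+1}$. If a thread of mode $\mathsf{pos}$ is selected, she may also raise an *alarm*.

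A thread is *available* in round $t$ if it is new or belongs to $\mathrm{Sel}_{t-1}$. There is one exception: after an alarm in round $t-1$, the $\mathsf{limit}$ threads in $\mathrm{Act}_{t-1}$ are unavailable. A round is *opening* if a weak thread is selected that is new or has mode $\mathsf{poss}$. It is *rare* if it is opening or has an alarm. The moves of $\forall$ obey four rules.

- (M1) The selected threads are available and have pairwise disjoint coalitions. At most one is weak. All available strong threads with empty coalition are selected.
- (M2) Threads of mode $\mathsf{sure}$ or $\mathsf{poss}$ are never active. Selected threads of mode $\mathsf{pos}$ or $\mathsf{bnd}$ are active. In an opening round no strong thread is active. In every other round, the selected $\mathsf{almost}$ threads with empty coalition are active.
- (M3) The active threads form a compatible family.
- (M4) A $\mathsf{limit}$ thread in $\mathrm{Act}_{t-1}$ may be selected only if it is made active again.

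A thread $(\theta,r)$ is *persistent* if it is selected in all rounds $t\ge r$. It is *fulfilled* if its goal holds on $T_rT_{r+1}\cdots$. Player $\exists$ wins if every persistent thread meets the requirement for its mode.

| Mode | Requirement |
|---|---|
| $\mathsf{sure}$, $\mathsf{poss}$, $\mathsf{bnd}$ | It is fulfilled. |
| $\mathsf{pos}$ | It is fulfilled, and only finitely many rounds are rare. |
| $\mathsf{almost}$, $\mathsf{limit}$ | If, from some round on, it is always active and no round is rare, then it is fulfilled. |

Both players can always move. Intuitively, an inactive strong thread only keeps its ability alive, as in Lemma 3.6, and an active one is working towards its goal. An $\mathsf{almost}$ thread can be activated any number of times, whereas a $\mathsf{limit}$ thread has a single attempt.

**Example 4.4.**

1. Player $\forall$ wins for $\langle\!\langle1\rangle\!\rangle_{\mathsf{limit}}\mathsf Fp\wedge\langle\!\langle2\rangle\!\rangle_{\mathsf{bnd}}\mathsf G\neg p$. He selects both threads forever and activates the first from round $1$ on. If $\mathsf{bnd}$ is replaced by $\mathsf{pos}$, then $\exists$ wins. She plays $\neg p$ while the second thread is selected and $p$ afterwards, and she raises an alarm if both threads are active.
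2. Player $\exists$ wins for $\langle\!\langle1,2\rangle\!\rangle^{\mathsf{sh}}_{\mathsf{almost}}\mathsf{GF}p\wedge\langle\!\langle3\rangle\!\rangle^{\mathsf{rsp}}_{\mathsf{almost}}\mathsf{FG}\neg p$. The two threads are never active together. She plays $p$ after the rounds in which the first is active, and $\neg p$ otherwise. With $\mathsf{ind}$ in place of $\mathsf{sh}$, the threads are compatible and $\forall$ wins.

A model gives $\exists$ a winning strategy. Since (C3) speaks about every path, she can choose her path one state at a time, without appeal to a probability measure.

**Theorem 4.5.** *If $\varphi_0$ is satisfiable, then $\exists$ has a winning strategy in $\mathcal G(\varphi_0)$.*

*Proof.* Let $\varphi_0$ hold at a state $s_0$ of $M$. Player $\exists$ builds a sequence $s_0s_1\cdots$ and lets $T_t$ be the set of formulas in $\mathrm{Sub}$ that hold at $s_t$.

A thread $x=(\langle\!\langle C\rangle\!\rangle^\kappa_m\psi,r)$ has the task $(C,\kappa,[\![\psi]\!])$. Its history in round $t$ is $g_x=s_r\cdots s_t$. For a strong thread, the objects of Definition 3.3 refer to its task. For a weak thread they refer to the dual task.

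Every active thread $x$ will hold a function $V_x$. This is

- a $W_\infty$-certificate if its mode is $\mathsf{almost}$;
- a certificate for its task if its mode is $\mathsf{limit}$ or $\mathsf{bnd}$;
- a $W_{\alpha_x}$-refutation of the dual task, for some ordinal $\alpha_x$, if its mode is $\mathsf{pos}$.

In each case (C3) guarantees membership in $[\![\psi]\!]$. We call $1-V_x(g_x)$ the *deficit* of $x$. Player $\exists$ maintains the following at the start of round $t$.

- (I1) For each available thread of mode $\mathsf{sure}$ or $\mathsf{poss}$, the history $g_x$ comes from a play of the outcome game that conforms to a fixed winning strategy for the side of $x$.
- (I2) Each available $\mathsf{almost}$ thread has $g_x\in W_\infty$. Each available $\mathsf{limit}$ thread that has never been active has $\mathrm{val}(g_x)=1$.
- (I3) If round $t-1$ had no alarm, the deficits of the threads in $\mathrm{Act}_{t-1}$ sum to less than $1$.
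- (I4) If round $t-1$ had an alarm, its $\mathsf{pos}$ thread $x$ has $g_x\notin W_{\alpha_x}$.

New threads satisfy (I1) and (I2) by Theorem 3.4. Suppose that $\forall$ has made his move in round $t$.

*Assigning functions.* If round $t-1$ had no alarm, the threads in $\mathrm{Act}_{t-1}\cap\mathrm{Act}_t$ keep their functions.

Suppose that a weak thread $x\in\mathrm{Act}_t$ does not keep its function. Then $x$ is new, or it has mode $\mathsf{pos}$ and round $t-1$ had an alarm. In both cases no other thread keeps its function either; in the first case this is by (M2). Using Theorem 3.4, give $x$ a function that is positive at $g_x$. For mode $\mathsf{pos}$, let $\alpha_x$ be the rank of $g_x$. After an alarm, (I4) shows that this rank exists and is smaller than the previous $\alpha_x$.

The deficits of the functions assigned so far sum to less than $1$. By (M4) and the definition of availability, each remaining active thread has mode $\mathsf{almost}$ or is a $\mathsf{limit}$ thread that is active for the first time. By (I2), these finitely many threads have certificates with arbitrarily small deficits. Choose them so that the sum $\Phi$ of all deficits in $\mathrm{Act}_t$ is less than $1$.

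*Choosing the next state.* Each selected but inactive strong thread prescribes an action for its coalition. This is the action of its strategy in (I1), or the safe action of Lemma 3.6. Agents outside all selected coalitions get arbitrary fixed actions.

If a $\mathsf{poss}$ thread is selected, no thread is active, and all agents outside its coalition have fixed actions. Its strategy in (I1) supplies the remaining actions and the state $s_{t+1}$.

Otherwise, apply Lemma 4.2 to the active threads, with $f_x=V_x(g_x\,\cdot)$. For an $\mathsf{almost}$ thread, $A_x$ is the set of $W_\infty$-safe actions. For a $\mathsf{pos}$ thread, $B_x$ is the set of $W_{\alpha_x}$-safe actions of the complementary coalition. All other sets $A_x$ and $B_x$ are unrestricted. There are two cases for the resulting distribution $\mu$.

- There is a $\mathsf{pos}$ thread $x$, and $\mu$ gives positive probability to an action $a\notin B_x$ of the complementary coalition. Then some action $b$ of the coalition of $x$ and some $s_{t+1}$ in the support of $\delta(s_t,(a,b))$ satisfy $g_xs_{t+1}\notin W_{\alpha_x}$. Player $\exists$ moves to $s_{t+1}$ and raises an alarm. This gives (I4).
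- In all other cases, Lemma 4.2 and (C1) show that the expected sum of the deficits at the next state is at most $\Phi$. Player $\exists$ moves to a state of positive probability at which the sum is at most $\Phi$. This gives (I3).

In every case, $s_{t+1}$ is a possible successor under a profile that contains all prescribed actions and a safe action for every active $\mathsf{almost}$ thread. Hence (I1) and (I2) are preserved.

*The strategy is winning.* Let $x$ be persistent. If its mode is $\mathsf{sure}$ or $\mathsf{poss}$, it is fulfilled by (I1).

Suppose that, from some round on, $x$ is always active and there is no alarm. Then $x$ eventually keeps a single function, which never vanishes by (I3). So $x$ is fulfilled by (C3). This settles the modes $\mathsf{almost}$ and $\mathsf{limit}$. It also settles $\mathsf{bnd}$, since no alarm is possible while such a thread is selected.

If $x$ has mode $\mathsf{pos}$, each alarm decreases $\alpha_x$, so there are finitely many alarms and the same argument applies. No round after the first round of $x$ is opening, so only finitely many rounds are rare. ∎

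## 5. Models from Winning Strategies

For the converse, fix a winning strategy $\mathfrak f$ of $\exists$. We build a game structure in which agents vote for threads and chance decides on the rare rounds.

The votes must always result in a compatible set of active threads. To arrange this, a coalition that relies on shared randomness or on a response must agree on a number that no outsider blocks. Shared randomness makes this easy. Agents with private coins can agree only on numbers that they are likely to choose, and a responding opponent can block those.

**Definition 5.1.** The states of $M_{\mathfrak f}$ are the finite partial plays that conform to $\mathfrak f$ and end with a type. If a state $u$ ends with $T_t$, it has *depth* $t$ and is labelled with the atomic propositions in $T_t$. A move of $\forall$ at $u$, followed by the answer of $\mathfrak f$, leads to a state of depth $t+1$.

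*Actions.* At depth $t$, put $k=(n^2+1)2^{t+3}$ and $Z=\{1,\dots,n^2k^2\}$. An action of agent $i$ consists of

- a *vote*, which is blank or an available thread whose coalition contains $i$;
- a bit $e_i$;
- a number $z_i\in Z$;
- a set $J_i\subseteq Z$ of at most $nk$ numbers, which $i$ *blocks*.

Given a profile of actions, an available thread is *backed* if all members of its coalition vote for it. A backed thread *applies* if

- its mode is $\mathsf{almost}$, or
- its mode is $\mathsf{limit}$ and $e_i=1$ for all its members, or
- its mode is $\mathsf{pos}$ or $\mathsf{bnd}$ and it is not new.

A *team* is a thread of kind $\mathsf{sh}$ or $\mathsf{rsp}$ with at least two members. An applying team is *cleared* if its members choose the same number and no agent outside its coalition blocks that number. An applying thread is *enabled* if

- its kind is $\mathsf{ind}$, or
- its kind is $\mathsf{sh}$ and it is cleared, or
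- it is a team of kind $\mathsf{rsp}$ and is the only cleared team, or
- it has kind $\mathsf{rsp}$ and one member, and no team is cleared.

*Transitions.* Let $P$ be the set of backed strong threads, except for the $\mathsf{limit}$ threads that were active in the previous round. The profile determines the following moves of $\forall$.

- The *ordinary move* activates the enabled threads and selects them together with $P$.
- For every backed weak thread $w$ that is new or has mode $\mathsf{poss}$, the *opening move for $w$* selects $P\cup\{w\}$. It activates only $w$, or nothing if $w$ has mode $\mathsf{poss}$.

The opening moves lead to *side successors*. If $\mathfrak f$ answers the ordinary move without an alarm, this move leads to the *main successor*. Otherwise it leads to a side successor, and the main successor is obtained from the ordinary move with its weak thread removed. Each side successor has probability $\varepsilon_t=2^{-t-3}/(|\mathrm{Sub}|+1)$. The main successor has the remaining probability.

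All these moves are legal. Distinct backed threads have disjoint coalitions, and threads with empty coalition are always backed. At most one available weak thread is not new. The enabled threads form a compatible family by their definition, and (M2) and (M4) are immediate for normal formulas.

There are at most $|\mathrm{Sub}|+1$ available weak threads, and each gives at most one side successor. Therefore the main successor has probability at least $1-2^{-t-3}$. A round is rare exactly when it leads to a side successor.

**Lemma 5.2.** *Let $x$ be available at a state of depth $t$. Suppose that $x$ has mode $\mathsf{almost}$ or $\mathsf{limit}$, or that it has mode $\mathsf{pos}$ or $\mathsf{bnd}$ and is not new. Then its coalition $C$ can back $x$ in such a way that $x$ is enabled with probability at least $1-2^{-t-3}$. Depending on the kind of $x$, this is done by*

- *a single pure action, against all opposing actions ($\mathsf{ind}$);*
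- *a single mixed action, against all opposing actions ($\mathsf{sh}$);*
- *a pure reply to any given product mixed action of $\bar C$ ($\mathsf{rsp}$).*

*Proof.* All members vote for $x$ and set $e_i=1$. For kind $\mathsf{ind}$ this suffices.

The agents in $\bar C$ together block at most $n^2k$ numbers, which is a fraction $1/k$ of $Z$. For kind $\mathsf{sh}$, the members choose a common number uniformly at random. Then $x$ is cleared with probability at least $1-1/k$.

For kind $\mathsf{rsp}$, let a product mixed action of $\bar C$ be given. By averaging, some number is blocked by $\bar C$ with probability at most $1/k$. All members of $C$ choose this number.

For $j\in\bar C$, let $p_j$ be the distribution of $z_j$ and put $H_j=\{z\mid p_j(z)>1/k\}$. Then $|H_j|<k$. As $\varphi_0$ is normal, $C$ is nonempty, and one of its members blocks $\bigcup_jH_j$. Any cleared team other than $x$ lies inside $\bar C$. It therefore contains two agents $j\ne j'$ who choose the same number outside $H_j$. For a given pair, independence shows that this has probability
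$$\sum_{z\notin H_j}p_j(z)\,p_{j'}(z)\le\frac1k .$$
So $x$ fails to be enabled with probability at most $(n^2+1)/k=2^{-t-3}$. ∎

We say that $C$ *pushes* $x$ if it plays as in this lemma. It *holds* $x$ if its members vote for $x$ with $e_i=0$ and fixed numbers and sets. Strategies that push or hold $x$ are of the form required by the kind of $x$.

**Theorem 5.3.** *If a state $u$ of $M_{\mathfrak f}$ ends with a type containing $\theta$, then $\theta$ holds at $u$.*

*Proof.* We use induction on $\theta$. Literals and Boolean connectives are covered by the definition of types. Let $\theta=\langle\!\langle C\rangle\!\rangle^\kappa_m\psi$, let $r$ be the depth of $u$, and let $x=(\theta,r)$.

Every outcome from $u$ extends $u$ to a play that conforms to $\mathfrak f$ and is thus won by $\exists$. If $x$ is fulfilled in this play, the outcome satisfies $\psi$, by the induction hypothesis and monotonicity of goals. We give a strategy for $C$ in each mode. Should $x$ cease to be available, $C$ plays arbitrarily.

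*Mode $\mathsf{sure}$.* The coalition holds $x$ forever. Then $x\in P$ in every round, so $x$ is persistent, and hence fulfilled, on every outcome.

*Mode $\mathsf{almost}$.* The coalition pushes $x$ forever, so $x$ is again persistent. If $x$ is enabled and the main successor is taken, then $x$ is active and the round is not rare. This fails in round $t$ with probability at most $2^{-t-2}$. By the Borel–Cantelli lemma it almost surely fails only finitely often, and then $x$ is fulfilled.

*Mode $\mathsf{limit}$.* The coalition holds $x$ before a round $t_1\geq r$ and pushes it from then on. As $C\neq\emptyset$, the thread is selected and inactive before round $t_1$. With probability at least
$$1-\sum_{t\ge t_1}2^{-t-2}=1-2^{-t_1-1},$$
it is active in all rounds $t\ge t_1$ and none of these is rare. In that event it is fulfilled. The bound tends to $1$ as $t_1$ grows.

*Mode $\mathsf{poss}$.* The coalition holds $x$ forever. Whatever the others play, the opening move for $x$ leads to a successor of positive probability. Taking it in every round gives an outcome on which $x$ is persistent.

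*Mode $\mathsf{bnd}$.* The coalition holds $x$ in round $r$ and pushes it afterwards. The opening move for $x$ is taken with probability $\varepsilon_r$. In a later round in which $x$ is enabled, the ordinary move selects $x$ and admits no alarm, so it leads to the main successor. Hence $x$ is persistent with probability at least $\varepsilon_r(1-\sum_{t\ge0}2^{-t-2})=\varepsilon_r/2$. This bound does not depend on the opposing strategy.

*Mode $\mathsf{pos}$.* The coalition plays as for $\mathsf{bnd}$. Fix the opposing strategy. Let $H$ be the set of states of depth greater than $r$ that are reached with positive probability and in which $x$ has been selected in every round since $r$. This set is nonempty.

Suppose that every state in $H$ had a proper descendant in $H$ that is entered by a rare round. We would obtain a play conforming to $\mathfrak f$ in which $x$ is persistent and infinitely many rounds are rare. This is impossible, because $\mathfrak f$ is winning. So some $u'\in H$ has no such descendant.

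Consider $u'$ or one of its descendants in $H$, and a profile of positive probability that enables $x$. The ordinary move leads to a state in $H$. By the choice of $u'$, this state is the main successor. So the play stays in $H$ in round $t$ with conditional probability at least $1-2^{-t-2}$. From $u'$, the thread $x$ is therefore persistent, and hence fulfilled, with probability at least $1/2$. Since $u'$ has positive probability, so does $\psi$. ∎

The initial type contains $\varphi_0$. Together with Theorem 4.5, this gives the characterisation of satisfiability.

**Theorem 5.4.** *A normal formula $\varphi_0$ is satisfiable if and only if $\exists$ has a winning strategy in $\mathcal G(\varphi_0)$.*

**Corollary 5.5.** *Every satisfiable formula of QRATL\* has a finitely branching tree model with rational transition probabilities.*

## 6. Complexity

The game $\mathcal G(\varphi_0)$ mentions unboundedly many threads, but only a bounded amount of information about them matters in each round. Let $\ell$ be the size of the input, which consists of $N$ and $\varphi_0$.

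**Lemma 6.1.** *The game $\mathcal G(\varphi_0)$ can be played on a graph that is computable in time $2^{O(\ell)}$. The plays lost by $\exists$ are recognised by a nondeterministic Büchi automaton with $2^{O(\ell)}$ states. If $\varphi_0$ is in QRATL, then $O(\ell)$ states suffice.*

*Proof.* Strong threads with empty coalition need no bookkeeping. They are always persistent, they do not affect compatibility, and those of mode $\mathsf{almost}$ are active exactly in the rounds that are not opening.

For every other modal formula $\theta$, rule (M1) allows at most one selected thread with formula $\theta$ in a round. If this thread is not new, it is the one selected in the previous round. A round is thus described by its type, the alarm bit, and three bits for each such $\theta$. These record whether a thread for $\theta$ is selected, whether it is new, and whether it is active. The legal moves depend only on the current type and the description of the previous round. This gives the graph.

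The automaton guesses a thread $(\theta,r)$. It checks that the thread is persistent and violates its requirement. Failure of a goal $\psi$ is recognised by a Büchi automaton with $2^{O(|\psi|)}$ states [29], and by one of constant size if $\psi$ has a single temporal operator. Persistence and the conditions on active threads and rare rounds need automata of constant size. For each $\theta$ we combine a bounded number of these automata, and we take the union over all $\theta$. ∎

**Corollary 6.2.** *Satisfiability is in 2EXPTIME for QRATL\* and in EXPTIME for QRATL.*

*Proof.* Normalise the formula by Corollary 3.5. A Büchi automaton with $q$ states can be converted into a deterministic parity automaton with $2^{O(q\log q)}$ states and $O(q)$ priorities [24]. Do this for the automaton of Lemma 6.1, complement the result, and form its product with the game graph.

We obtain a parity game with $K=2^{O(\ell+q\log q)}$ positions and $O(q)$ priorities. It can be solved in time $K^{O(q)}$ [16]. By Theorem 5.4, its winner determines satisfiability. ∎

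The bounds are tight already for small fragments.

**Proposition 6.3.** *Satisfiability is EXPTIME-hard for QRATL and 2EXPTIME-hard for QRATL\*. This remains true if $\mathsf{sure}$ is the only mode used, and also if $\mathsf{almost}$ is the only mode used.*

*Proof.* The modality $\langle\!\langle\emptyset\rangle\!\rangle_{\mathsf{sure}}$ is the universal path quantifier on the graph of possible transitions. Every finite graph in which all states have successors arises in this way. Hence the lower bounds for CTL [11] and CTL\* [28] apply. The bound for CTL needs only $\mathsf{AX}$ and $\mathsf{AG}$, and for these goals $\mathsf{sure}$ and $\mathsf{almost}$ agree.

For the remaining case we reduce from LTL realisability, which is 2EXPTIME-hard [25]. In each step an environment sets the inputs $i_1,\dots,i_n$ and a system then sets the outputs, aiming to satisfy $\psi$. Consider
$$\langle\!\langle\emptyset\rangle\!\rangle_{\mathsf{almost}}\mathsf X\psi\ \wedge\ \langle\!\langle\emptyset\rangle\!\rangle_{\mathsf{almost}}\mathsf G\bigwedge_{j=1}^n\bigl(\langle\!\langle j\rangle\!\rangle_{\mathsf{almost}}\mathsf Xi_j\wedge\langle\!\langle j\rangle\!\rangle_{\mathsf{almost}}\mathsf X\neg i_j\bigr).$$
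The tree of a winning strategy for the system is a model, with agent $j$ choosing $i_j$.

If the system has no winning strategy, the environment has one. In any model of the second conjunct, the agents can implement that strategy by combining their one-step witnesses at each reachable state. Then $\mathsf X\psi$ has probability $0$, so the first conjunct fails. ∎

Only empty and singleton coalitions occur in these reductions, so they work for $\mathsf{sh}$ and $\mathsf{ind}$ alike.

## 7. Conclusions

We have characterised satisfiability for qualitative strategic reasoning in concurrent stochastic games by a finite game without probabilities. Over countable structures with finite action sets, the satisfiability problem is

- EXPTIME-complete for RATL and for qualitative IRATL;
- 2EXPTIME-complete for their extensions with arbitrary LTL goals;
- EXPTIME-complete for qualitative PATL and 2EXPTIME-complete for qualitative PATL\*, with either shared or individual randomness.

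Two facts account for these bounds. Numerical probabilities matter only through rare rounds and the single attempt granted to a limit-sure ability. The source of randomness matters only through the compatibility condition of Definition 4.1.

The proofs use two features of the semantics. Finite action sets give the optimal one-step actions in Section 3, and strategies depend on the sequence of states alone. We have not treated infinite action sets, or agents that act on private information. It would also be interesting to extract a finite Hilbert-style axiomatisation from the tableau game.
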